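\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Ev}{\mathsf{E}}
\newcommand{\Od}{\mathsf{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\glim}{\overline{\overline{g}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title[Kronecker coefficients]{On the stability of the Kronecker coefficients along rows and columns}
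\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the ways of adding cells to the rows and columns of three partitions along which the Kronecker coefficients stabilize. When only the first rows and first columns grow, we find the exact stable range, and we prove the monotonicity conjecture of Briand, Rattan and Rosas.
\end{abstract}

\maketitle

\section{Introduction}

The Kronecker coefficient $g_{\lambda,\mu,\nu}$ is the dimension of the space of invariants in a tensor product of three irreducible representations of a symmetric group. No general positive rule for these numbers is known, and much of the work on them concerns their behavior along sequences of growing partitions.

Murnaghan \cite{Murnaghan} observed that the coefficients become constant when the three first rows grow, and Brion \cite{Brion} proved that they increase weakly on the way. Bounds for the onset of stability can be found in \cite{BOR}. Other stable sequences $g_{\lambda+n\alpha,\mu+n\beta,\nu+n\gamma}$ were found in \cite{Manivel,Stembridge,Vallejo}. Stembridge conjectured that, when $g_{\alpha,\beta,\gamma}>0$, these sequences stabilize for all $\lambda,\mu,\nu$ exactly when $g_{n\alpha,n\beta,n\gamma}=1$ for all $n$. He proved that the condition is necessary, and Sam and Snowden \cite{SamSnowden} proved that it is sufficient. Paradan \cite{Paradan} and Pelletier \cite{Pelletier} gave geometric proofs, with formulas for the limit.

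Briand, Rattan and Rosas \cite[Theorem 5.6]{BRR} discovered a phenomenon that these results do not cover, called \emph{hook stability}. The coefficients also become constant when the first rows and the first columns grow together, within a suitable translate of a cone. Write $\lambda\oplus(1|1)$ for $\lambda$ with one more cell in its first row and one more in its first column. They conjectured \cite[\S5.3]{BRR} that
\begin{equation}\label{conj}
g_{\lambda,\mu,\nu}\le g_{\lambda\oplus(1|1),\,\mu\oplus(1|1),\,\nu\oplus(1|1)}
\end{equation}
for non--empty partitions, and checked this up to weight $16$; see also \cite{BRRapp}. To our knowledge the conjecture has remained open. For plethysm coefficients, the simultaneous growth of rows and columns is studied by Paget and Wildon \cite{PagetWildon}.

We prove three results. The first is the inequality \eqref{conj} (Theorem \ref{thm:mono}). It follows that hook stability is monotone in every direction of its cone.

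The second is the optimal form of the hook stability theorem. The conditions in \cite{BRR} are sufficient for a Kronecker coefficient to be equal to its stable value. We give four inequalities that are necessary and sufficient, and we determine the distance to the stable value within a factor of $4$ (Theorem \ref{thm:range}).

The third allows any number of rows and columns to grow, at any rates. We determine the order of growth of the coefficients in each such direction (Theorem \ref{thm:growth}), and we give a necessary and sufficient condition for stability (Theorem \ref{thm:stable}). The theorem of Sam and Snowden and stability along hooks are both cases of this criterion.

We use the following tools.
\begin{enumerate}
\item \emph{Lie superalgebras.} By the duality of Sergeev \cite{Sergeev} and Berele--Regev \cite{BereleRegev}, partitions with a fixed number of long rows and long columns index representations of one fixed Lie superalgebra.
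\item \emph{Odd derivations.} Monotonicity is usually proved by multiplying by a highest weight vector. No such vector has the weight needed for \eqref{conj}. We use instead an odd derivation, and study its square.
\item \emph{Localization.} We invert a highest weight vector and apply the slice theorem, as Pelletier does for rows. In the limit, the odd part of the superalgebra acts as a Clifford algebra, and this can cancel the periodic terms.
\end{enumerate}

Section \ref{sec:prelim} sets up the notation. Section \ref{sec:mono} proves monotonicity, and Section \ref{sec:range} gives the exact stable range. Sections \ref{sec:growth} and \ref{sec:stable} treat several rows and columns, and do not depend on the two preceding sections. Section \ref{sec:final} states what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and directions}

We follow \cite{Macdonald} for partitions and symmetric functions. Let $\widehat\lambda$ be what remains of $\lambda$ after deleting its first row and first column. For partitions $\alpha$ and $\beta$, set
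\[
\lambda\oplus(\alpha|\beta)=(\lambda+\alpha)\cup\beta'.
\]
If $\lambda$ contains the rectangle with $\ell(\alpha)$ rows and $\ell(\beta)$ columns, this adds $\alpha_i$ cells to row $i$ and $\beta_j$ cells to column $j$.

A \emph{triple} $\Lambda=(\lambda,\mu,\nu)$ consists of three partitions of the same weight. We write $g_\Lambda$ for its Kronecker coefficient. The four triples
\[
\Lambda_0=\Lambda,\quad \Lambda_1=(\lambda,\mu',\nu'),\quad
\Lambda_2=(\lambda',\mu,\nu'),\quad \Lambda_3=(\lambda',\mu',\nu)
\]
have the same Kronecker coefficient. A \emph{direction} is a family of six partitions
\[
\tau=\big((\alpha^1|\beta^1),(\alpha^2|\beta^2),(\alpha^3|\beta^3)\big)
\]
such that $|\alpha^r|+|\beta^r|$ is positive and independent of $r$. We define $n\tau$ and $\Lambda\oplus\tau$ componentwise.

The \emph{hook directions} are $[a,b,c;m]=((m-a|a),(m-b|b),(m-c|c))$. Put
\[
u_0=[0,0,0;1],\quad u_1=[0,1,1;1],\quad u_2=[1,0,1;1],\quad u_3=[1,1,0;1].
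\]
Then $[a,b,c;m]=\sum n_iu_i$, where
\begin{equation}\label{ni}
\begin{aligned}
2n_0&=2m-a-b-c,&\qquad 2n_1&=b+c-a,\\
2n_2&=a+c-b,& 2n_3&=a+b-c.
\end{aligned}
\end{equation}
These four integers have the same parity. The direction in \eqref{conj} is
\[
u=[1,1,1;2]=\tfrac12(u_0+u_1+u_2+u_3).
\]
On triples of non--empty partitions, the conjugation $\Lambda\mapsto\Lambda_r$, for $r=1,2,3$, exchanges $u_0$ with $u_r$, and exchanges the other two $u_i$.

\subsection{Highest weight vectors}\label{sec:hw}

Let $V=V_0\oplus V_1$ be a complex superspace of dimension $(p|q)$, with an ordered homogeneous basis. A \emph{highest weight vector} for $\mathfrak{gl}(V)$ is a weight vector killed by all strictly upper triangular matrices. We need the following facts from \cite{BereleRegev,Sergeev}; see also \cite[Chapters 2 and 3]{ChengWang}.

\begin{enumerate}
\item[(a)] The space $V^{\otimes n}$ is the direct sum of the modules $\Sch_\lambda V\otimes[\lambda]$, over the partitions $\lambda$ of $n$ with $\lambda_{p+1}\le q$. Here $[\lambda]$ is the Specht module, and the $\Sch_\lambda V$ are pairwise non--isomorphic simple $\mathfrak{gl}(V)$--modules.
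\item[(b)] The highest weight vectors of $\Sch_\lambda V$ form a line. To find their weight $\lambda^\natural$, go through the basis in order. For an even vector remove the top remaining row of $\lambda$, and for an odd vector the leftmost remaining column. The entries of $\lambda^\natural$ are the numbers of cells removed.
\item[(c)] Every irreducible $GL(V_0)$--submodule of $\Sch_\lambda V$ is indexed by a partition contained in $\lambda$. Suppose that the even vectors come first and that $\lambda$ contains the $p\times q$ rectangle. Then, as a $GL(V_0)\times GL(V_1)$--module, $\Sch_\lambda V$ is the tensor product of $\ext(V_0^*\otimes V_1)$ with the irreducible module of highest weight $\lambda^\natural$.
\end{enumerate}

Given three such spaces, let
\[
A=\Sym(V^1\otimes V^2\otimes V^3)
\]
be the free supercommutative algebra on the variables $T_{ijk}=e_i\otimes e_j\otimes e_k$. The Lie superalgebra $\fg=\bigoplus_r\mathfrak{gl}(V^r)$ acts on $A$ by derivations. Derivations and brackets are always meant in the graded sense. Let $\fn\subset\fg$ be the strictly upper triangular part. By (a), the module $\Sch_\lambda V^1\otimes\Sch_\mu V^2\otimes\Sch_\nu V^3$ occurs $g_\Lambda$ times in $A$. Hence, with a subscript denoting a weight space,
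\begin{equation}\label{hwv}
g_\Lambda=\dim A^{\fn}_{\Lambda^\natural}.
\end{equation}

\subsection{The hook variables}\label{sec:hookvar}

In Sections \ref{sec:mono} and \ref{sec:range}, all triples consist of non--empty partitions. There we take $V^1=V^2=V^3=V$, with a long enough finite basis $e_0,e_1,e_2,\dots$ in which only $e_1$ is odd. Then
\[
\lambda^\natural=(\lambda_1,\ell(\lambda)-1,\widehat\lambda_1,\widehat\lambda_2,\dots).
\]
Reading $(m-a|a)$ as the weight $(m-a,a,0,\dots)$, we have $(\Lambda\oplus\tau)^\natural=\Lambda^\natural+\tau$ for every hook direction $\tau$.

Write $|i|$ for the parity of $e_i$, and call the indices $l\ge2$ \emph{inner}. The eight variables with no inner index are the \emph{hook variables}:
\begin{align*}
x_0&=T_{000},& x_1&=T_{011},& x_2&=-T_{101},& x_3&=T_{110},\\
y_0&=T_{111},& y_1&=T_{100},& y_2&=T_{010},& y_3&=T_{001}.
\end{align*}
The variable $x_i$ is even, of weight $u_i$. The $y_i$ are odd and generate a nilpotent ideal $I$. The sign $\equiv$ denotes congruence modulo $I$.

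The automorphism $\rho:T_{ijk}\mapsto(-1)^{|k|(|i|+|j|)}T_{kij}$ permutes the three tensor factors cyclically. It fixes $x_0$ and $y_0$, and acts by $x_1\mapsto x_2\mapsto x_3\mapsto x_1$ and $y_1\mapsto y_2\mapsto y_3\mapsto y_1$.

Let $E_r$ and $F_r$ be the matrix units $e_1\mapsto e_0$ and $e_0\mapsto e_1$ in the $r$--th factor, and let $H_r=[E_r,F_r]$. On the weight $\Lambda^\natural$, the operator $H_1$ is the positive scalar $\lambda_1+\ell(\lambda)-1$, and likewise for $H_2$ and $H_3$. The non--zero values of $E_1$ and $F_1$ on hook variables are
\begin{equation}\label{EF}
\begin{aligned}
E_1:&\quad y_0\mapsto x_1,\quad y_1\mapsto x_0,\quad x_2\mapsto-y_3,\quad x_3\mapsto y_2,\\
F_1:&\quad x_1\mapsto y_0,\quad x_0\mapsto y_1,\quad y_3\mapsto-x_2,\quad y_2\mapsto x_3.
\end{aligned}
\end{equation}
Those for $r=2,3$ are obtained by applying $\rho$. It follows that $x_0$ and
\[
B_1=x_0x_1-y_2y_3,\qquad B_2=\rho B_1,\qquad B_3=\rho B_2
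\]
are highest weight vectors. The weight of $B_r$ is $u_0+u_r$. Finally, the span $\fn_r$ of the matrix units of $\fn$ other than $E_r$ is stable under the brackets with $E_r$ and with $F_r$.

\section{Monotonicity}\label{sec:mono}

\begin{theorem}\label{thm:mono}
The inequality \eqref{conj} holds for all non--empty partitions $\lambda,\mu,\nu$ of the same weight.
\end{theorem}

We construct two odd derivations $\eta$ and $\xi$ of weight $u$ that preserve $A^\fn$. We then show that $\eta+t\xi$ is injective on $A^\fn_{\Lambda^\natural}$ for small $t\ne0$.

\subsection{Two odd derivations}

Set $C_r=F_rB_r$, so that
\[
C_1=x_0y_0+x_1y_1-x_2y_2-x_3y_3.
\]
The first derivation is
\[
\eta=\sum_{r=1}^3\,(C_rH_r-2B_rF_r).
\]
Let $v$ be a highest weight vector. Then $C_rH_rv-2B_rF_rv$ is killed by $\fn_r$, because $C_r$, $H_rv$, $B_r$ and $F_rv$ all are. It is also killed by $E_r$, because $E_rC_r=2B_r$ and $E_rF_rv=H_rv$. So $\eta$ preserves $A^\fn$.

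For homogeneous vectors $a,a',b,b',c,c'$ of $V$, let $\Delta(a\otimes a',b\otimes b',c\otimes c')$ be the derivation
\[
v_1\otimes v_2\otimes v_3\mapsto\pm\,(v_1\otimes b'\otimes c)(a\otimes v_2\otimes c')(a'\otimes b\otimes v_3).
\]
The sign is the Koszul sign for rearranging the word $aa'bb'cc'v_1v_2v_3$ into the order displayed. Only permutations of tensor factors and the product of $A$ are involved. So the trilinear map $\Delta$ is $\fg$--equivariant, where the $r$--th factor of $\fg$ acts on the $r$--th argument. Conjugation by $\rho$ permutes the arguments cyclically, with the Koszul sign.

The odd tensor $e_\wedge=e_0\otimes e_1-e_1\otimes e_0$ is a highest weight vector. Hence
\[
\xi=\tfrac12\,\Delta(e_\wedge,e_\wedge,e_\wedge)
\]
is an odd derivation of weight $u$ with $[\fn,\xi]=0$, and it commutes with $\rho$. Set $\xi_r=[F_r,\xi]$. By equivariance, $\xi_1=\Delta(e_1\otimes e_1,e_\wedge,e_\wedge)$. Explicitly, with $a,b,c\in\{0,1\}$ and $\bar a=1-a$,
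\begin{align}
\xi(T_{ijk})&=-\tfrac12\sum_{a,b,c}(-1)^{|i|+b+c+ac+|j|(1+a+b+c)}\,
T_{ibc}\,T_{aj\bar c}\,T_{\bar a\bar bk},\label{xi}\\
\xi_1(T_{ijk})&=-\sum_{b,c}(-1)^{|j|(1+b+c)}\,T_{ibc}\,T_{1j\bar c}\,T_{1\bar bk}.\label{xi1}
\end{align}

\subsection{The leading terms}

Grade $A$ by the degree in the hook variables. The operators $E_r$ and $F_r$ preserve this \emph{hook degree}, and $\eta$ raises it by $2$. The derivation $\xi$ raises it by at most $2$. Its component $\xi^\circ$ of degree $2$ agrees with $\xi$ on the variables with at most one inner index, and kills the other variables. The same relation holds between $\xi_r$ and $\xi_r^\circ=[F_r,\xi^\circ]$. Put
\[
\zeta=x_1\xi_1^\circ+x_2\xi_2^\circ+x_3\xi_3^\circ.
\]
Each of the even derivations $\zeta$, $\eta^2$, $[\eta,\xi^\circ]$ and $(\xi^\circ)^2$ sends $y_i$ to an odd polynomial in the hook variables. So it preserves $I$ and acts on $A/I$.

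\begin{lemma}\label{lem:cong}
The following hold.
\begin{enumerate}
\item We have $\eta(y_i)\equiv0$ and $\xi(y_i)\equiv x_0x_1x_2x_3/x_i$ for all $i$.
\item On $A/I$ we have $\eta^2=0$ and $[\eta,\xi^\circ]=-2x_0\zeta$.
\item The derivation $\zeta$ is injective on the ideal $(x_0,x_1,x_2,x_3)$ of $A/I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\eta(v)\equiv-2x_0\sum_rx_rF_r(v)$ for all $v$. By \eqref{EF}, the operator $\sum_r x_rF_r$ kills every $y_i$. For $y_0$, only the terms $abc=101$ and $abc=010$ of \eqref{xi} survive modulo $I$, and each gives $x_1x_2x_3/2$. For $y_1$, only $abc=001$ and $abc=110$ survive, and each gives $x_0x_2x_3/2$. Apply $\rho$ for $y_2$ and $y_3$.

(2) By (1), $\eta$ itself acts on $A/I$. There it kills the $x_i$, and acts on the remaining variables as $-2x_0\sum_r x_rF_r$. Since $[F_r,F_s]=0$ for all $r$ and $s$, its square is zero. Next,
\[
[\xi^\circ,\eta]=\sum_r\Big(\xi(C_r)H_r-C_r[\xi^\circ,H_r]-2\xi(B_r)F_r-2B_r\xi_r^\circ\Big).
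\]
The elements $C_r$ and $\xi(B_r)$ are odd polynomials in the hook variables, so they lie in $I$. By (1), $\xi(C_r)\equiv(1+1-1-1)x_0x_1x_2x_3=0$. Only the last term remains, and $B_r\equiv x_0x_r$.

(3) Let $j,k\in\{0,1\}$, let $l$ be inner, and let $i$ be any index. In each case below, at most one term of \eqref{xi1} survives modulo $I$:
\[
\begin{array}{c|cccc}
jk&00&01&10&11\\ \hline
\xi_1(T_{ijk})&x_2x_3T_{i00}&-x_2^2T_{i10}&-x_3^2T_{i01}&-x_2x_3T_{i11}\\
\xi_1(T_{jkl})&x_0x_2T_{11l}&x_1x_3T_{10l}&x_2x_3T_{10l}&x_2x_3T_{11l}\\
\xi_1(T_{jlk})&-x_0x_3T_{1l1}&x_1x_2T_{1l0}&x_2x_3T_{1l0}&x_2x_3T_{1l1}
\end{array}
\]
Applying $\rho$ to the second row and $\rho^{-1}$ to the third, we obtain
\[
\begin{array}{c|cccc}
jk&00&01&10&11\\ \hline
\xi_2(T_{ljk})&x_0x_3T_{l11}&x_1x_2T_{l10}&x_1x_3T_{l10}&x_1x_3T_{l11}\\
\xi_3(T_{ljk})&x_0x_2T_{l11}&x_1x_2T_{l01}&x_1x_3T_{l01}&x_1x_2T_{l11}
\end{array}
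\]
Put $x=x_1x_2x_3$. The tables give, for $r=1,2,3$ and $jk\ne00$,
\begin{align*}
\zeta(x_0)&\equiv3x\,x_0,& \zeta(T_{l00})&\equiv x\,T_{l00}+2x_0x_2x_3T_{l11},\\
\zeta(x_r)&\equiv x\,x_r,& \zeta(T_{ljk})&\equiv x\,T_{ljk}.
\end{align*}
The values on the other variables with one inner index follow by applying $\rho$, which commutes with $\zeta$.

Call the \emph{height} of a monomial its number of factors of the form $T_{l00}$, $T_{0l0}$ or $T_{00l}$. For a monomial $M$ of $A/I$, we have shown that $\zeta(M)$ is $\kappa_M\,xM$ plus monomials of smaller height. Here $\kappa_M$ is an integer at least equal to the hook degree of $M$. Considering the monomials of greatest height in a non--zero element of the ideal proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:mono}}

Let $n\ge1$ be the weight of the partitions. By Lemma \ref{lem:cong}(3), we can choose $t\neq0$ so small that $-2x_0\zeta+t(\xi^\circ)^2$ is injective on the finite dimensional space of elements of degree $n$ in the ideal $(x_0,\dots,x_3)$ of $A/I$. By \eqref{hwv}, it is enough to show that
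\[
\eta+t\xi:\ A^\fn_{\Lambda^\natural}\longrightarrow A^\fn_{\Lambda^\natural+u}
\]
is injective. Suppose that it kills some $v\ne0$.

The vector $v$ involves $x_0$. Indeed, the constant derivations that kill $v$ form a space stable under the bracket with $\fn$. Starting from $\partial/\partial T_{000}$, such brackets produce every $\partial/\partial T_{ijk}$, and $v$ is not constant.

So the component $v^\circ$ of $v$ of greatest hook degree has positive hook degree. It is killed by $E_1$, $E_2$, $E_3$ and $D=\eta+t\xi^\circ$. Let $w$ be the component of $v^\circ$ of least degree in $y_0,\dots,y_3$. It is killed by the parts of these four derivations that lower this degree. By \eqref{EF} and Lemma \ref{lem:cong}(1), this means that
\[
\frac1{x_0}\frac{\partial w}{\partial y_0}+\frac1{x_r}\frac{\partial w}{\partial y_r}=0\quad(r=1,2,3),
\qquad\sum_{i=0}^3\frac1{x_i}\frac{\partial w}{\partial y_i}=0.
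\]
These equations force all $\partial w/\partial y_i$ to vanish. Thus $w$ is free of the $y_i$, and $v^\circ\notin I$. But Lemma \ref{lem:cong}(2) gives
\[
0=D^2v^\circ\equiv t\big({-2x_0\zeta}+t(\xi^\circ)^2\big)v^\circ,
\]
which contradicts the choice of $t$. \qed

\medskip

Multiplication by $x_0$ gives Brion's inequality $g_\Lambda\le g_{\Lambda\oplus u_0}$. As observed in \cite{BRR}, conjugation then gives
\begin{equation}\label{brion}
g_\Lambda\le g_{\Lambda\oplus u_i}\qquad(i=0,1,2,3).
\end{equation}

\begin{corollary}
Let $\tau=\sum n_iu_i$ be a hook direction. The inequality $g_\Lambda\le g_{\Lambda\oplus\tau}$ holds for all triples of non--empty partitions if and only if $n_0,n_1,n_2,n_3\ge0$.
\end{corollary}

\begin{proof}
If all $n_i\ge0$, then either $\tau$ or $\tau-u$ is a combination of the $u_i$ with nonnegative integer coefficients. Apply \eqref{brion} and Theorem \ref{thm:mono}. Conversely, take $\Lambda=((1),(1),(1))$. If $g_{\Lambda\oplus\tau}>0$, then Murnaghan's inequality $a\le b+c$ holds (see \cite[Lemma 3.1]{BRR}), so $n_1\ge0$. Conjugation gives the other three inequalities.
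\end{proof}

\section{The exact range of hook stability}\label{sec:range}

\subsection{The stable range}

We use the $\lambda$--ring notation of \cite{BRR}. Thus $\sigma=\sum_nh_n$, and the specialization $\varepsilon$ is defined by $p_k[\varepsilon]=(-1)^k$. Let $s$ be a variable and put $\theta=-\varepsilon s$. Then $\theta^2=s^2$ and $s_\alpha[\theta X]=s^{|\alpha|}s_{\alpha'}[X]$.

For a triple $\Lambda$, let $P_\Lambda(s)$ be the coefficient of $s_{\widehat\lambda}[X]s_{\widehat\mu}[Y]s_{\widehat\nu}[Z]$ in
\begin{equation}\label{Pseries}
\sigma\big[\theta^2XYZ+(\theta+\theta^2)(XY+XZ+YZ+X+Y+Z)\big].
\end{equation}
This series is a product of Schur positive series, so $P_\Lambda$ is a polynomial with nonnegative coefficients. The stable value in hook stability is $\glim_\Lambda=P_\Lambda(1)$, by \cite[Theorem 7.1]{BRR}. Set
\[
w(\Lambda)=2|\lambda|+1-\ell(\lambda)-\ell(\mu)-\ell(\nu),
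\]
and let $\delta(\Lambda)$ be the sum of the coefficients of $s^j$ in $P_\Lambda$ over all $j>w(\Lambda)$.

\begin{theorem}\label{thm:range}
For every triple $\Lambda$ of non--empty partitions,
\[
\max_{0\le i\le3}\delta(\Lambda_i)\ \le\ \glim_\Lambda-g_\Lambda\ \le\ \sum_{i=0}^3\delta(\Lambda_i).
\]
In particular, for a hook direction $\tau=\sum n_iu_i$, we have $g_{\Lambda\oplus\tau}=\glim_\Lambda$ if and only if
\[
2n_i\ \ge\ \deg P_{\Lambda_i}-w(\Lambda_i)\qquad\text{for }i=0,1,2,3.
\]
\end{theorem}

Here the zero polynomial has degree $-\infty$. The left--hand sides are the linear forms \eqref{ni}. So the stable region is cut out exactly by inequalities of the type used in \cite[Theorem 5.6]{BRR}, and the theorem gives their optimal constants.

\begin{example}
Let $\lambda=\mu=\nu=(3,3)\oplus(i|j)$, so that $\glim_\Lambda=145$. For $r=1,2,3$,
\begin{align*}
P_{\Lambda_0}&=s^{12}+3s^{11}+6s^{10}+\cdots,& w(\Lambda_0)&=7+2i-j,\\
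P_{\Lambda_r}&=2s^{10}+\cdots,& w(\Lambda_r)&=5+j.
\end{align*}
Hence $g_\Lambda=145$ exactly when $j\ge5$ and $2i-j\ge5$. This is the shaded region of \cite[Table 1]{BRR}. For $i=j=4$ that table gives $g_\Lambda=138$, so the upper bound $1+2+2+2$ is attained.
\end{example}

\subsection{Partial limits}

For $J\subseteq\{0,1,2,3\}$, let $g_J(\Lambda)$ be the limit of $g_{\Lambda\oplus\sum_{j\in J}n_ju_j}$ as the integers $n_j$ tend to infinity. By \eqref{brion}, this limit is a supremum. Let $J_i$ be the complement of $\{i\}$.

\begin{lemma}\label{lem:partial}
We have $g_{\{0,1,2,3\}}(\Lambda)=\glim_\Lambda$ and $g_{J_i}(\Lambda)=\glim_\Lambda-\delta(\Lambda_i)$.
\end{lemma}

\begin{proof}
Put $X'=-\varepsilon x$, $Y'=-\varepsilon y$ and $Z'=-\varepsilon z$. Let $Q(x,y,z)$ be the Laurent polynomial that is the coefficient of $s_{\widehat\lambda}[X]s_{\widehat\mu}[Y]s_{\widehat\nu}[Z]$ in
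\[
\sigma\Big[XYZ+\sum_{\text{cyclic}}\big((1+X')YZ+(Y'Z'+Y'+Z'-1/X')X\big)\Big].
\]
Let $a$, $b$, $c$ be $\ell(\lambda)-1$, $\ell(\mu)-1$, $\ell(\nu)-1$. By \cite[Lemma 4.1 and the proof of Theorem 5.2]{BRR}, the reduced Kronecker coefficient $g_{\{0\}}(\Lambda)$ is the sum of the coefficients in $Q$ of the monomials $x^iy^jz^k$ such that
\begin{gather*}
j+k-i\le b+c-a,\qquad i+k-j\le a+c-b,\\
i+j-k\le a+b-c.
\end{gather*}
Adding $u_r$ to $\Lambda$ increases the $r$--th bound by $2$, and does not change $Q$ or the other bounds. Therefore $g_{\{0,1,2,3\}}(\Lambda)=Q(1,1,1)$, and $g_{J_1}(\Lambda)$ is the sum of the coefficients of $s^j$ in $Q(1/s,s,s)$ over $j\le b+c-a$.

For $(x,y,z)=(1/s,s,s)$ the argument of $\sigma$ is
\[
XYZ+(1+\theta)(XY+XZ+\theta^{-1}YZ+\theta X+Y+Z).
\]
Replacing $Y$ and $Z$ with $\theta Y$ and $\theta Z$ gives \eqref{Pseries}. Thus
\[
P_{\Lambda_1}(s)=s^{|\widehat\mu|+|\widehat\nu|}\,Q(1/s,s,s).
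\]
Also $w(\Lambda_1)=b+c-a+|\widehat\mu|+|\widehat\nu|$. We get $g_{\{0,1,2,3\}}(\Lambda)=P_{\Lambda_1}(1)$ and $g_{J_1}(\Lambda)=P_{\Lambda_1}(1)-\delta(\Lambda_1)$. The conjugations permute the $u_i$ transitively and leave $g_{\{0,1,2,3\}}$ unchanged, so the lemma follows.
\end{proof}

The action of $\fg$ extends to the localization $A_J=A[x_j^{-1}:j\in J]$. Let $K_J$ be the space of highest weight vectors of weight $\Lambda^\natural$ in $A_J$.

\begin{lemma}\label{lem:local}
If $J$ has at least three elements, then $\dim K_J=g_J(\Lambda)$.
\end{lemma}

\begin{proof}
Suppose first that $0\in J$, and consider the highest weight vector $f=x_0\prod_{r\in J\setminus\{0\}}B_r$. Modulo the nilpotent ideal $I$, it is a monomial involving exactly the $x_j$ with $j\in J$. So $A_J=A[1/f]$, and the weight $\tau$ of $f$ is a positive combination of the $u_j$ with $j\in J$. The space $K_J$ is the increasing union of the spaces $f^{-n}A^\fn_{\Lambda^\natural+n\tau}$, and the claim follows from \eqref{hwv}.

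For $J=\{1,2,3\}$ we use two odd reflections (see \cite[\S1.4]{ChengWang}). Exchange the order of $e_0$ and $e_1$ in $V^2$ and in $V^3$. This replaces $E_2,E_3$ with $F_2,F_3$ in $\fn$, and $\Lambda^\natural$ with $\Lambda^\natural+u_1-u_0$. In any $\fg$--module, $F_2F_3$ sends old highest weight vectors to new ones, and $E_3E_2$ sends new ones to old ones. Both composites equal $H_2H_3$, which is a non--zero scalar on the weights considered. So we may compute $\dim K_J$ with the new order. The previous argument now applies to the new highest weight vector
\[
f=(F_2F_3x_0)(F_2F_3B_2)(F_2F_3B_3)\equiv x_1\cdot2x_1x_2\cdot2x_1x_3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
By the two lemmas, $K_{\{0,1,2,3\}}$ has dimension $\glim_\Lambda$, and its subspace $K_{J_i}$ has codimension $\delta(\Lambda_i)$. Since $\bigcap_iA_{J_i}=A$, the intersection of these four subspaces has dimension $g_\Lambda$. This gives both bounds.

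For the last assertion, note that replacing $\Lambda$ with $\Lambda\oplus\tau$ leaves $P_{\Lambda_i}$ unchanged and increases $w(\Lambda_i)$ by $2n_i$.
\end{proof}

\section{Several rows and columns}\label{sec:growth}

We now fix an arbitrary direction $\tau$. Take $V^r$ of dimension $(p_r|q_r)$, with the even basis vectors first, where
\[
p_r\ge\ell(\alpha^r),\qquad q_r=\ell(\beta^r).
\]
We call such a choice a \emph{format}. It is \emph{minimal} if $p_r=\ell(\alpha^r)$ for all $r$.

Let $G=\prod_rGL(V_0^r)\times GL(V_1^r)$, and let $N$ be its upper unitriangular subgroup. We regard $\tau$ as a dominant weight of $G$. We have $\fg=\fg_-\oplus\fg_0\oplus\fg_+$, where $\fg_0$ is the Lie algebra of $G$ and
\[
\fg_+=\bigoplus_r\Hom(V^r_1,V^r_0),\qquad\fg_-=\bigoplus_r\Hom(V^r_0,V^r_1).
\]
Let $\Ev$ and $\Od$ be the even and odd parts of $V^1\otimes V^2\otimes V^3$, so that $A=\Sym(\Ev)\otimes\ext\Od$. Define
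\[
m(\tau)=\dim\Sym(\Ev)^N_\tau .
\]
This number does not depend on the format, since a vector of weight $\tau$ involves only variables of the minimal format. When the $\beta^r$ are empty, it is $g_{\alpha^1,\alpha^2,\alpha^3}$.

The algebra $\Sym(\Ev)^N$ is finitely generated, and $A^N$ is a finite module over it \cite{Grosshans}. Adjoin a variable of weight $-\tau$ and take weight spaces. We find that
\[
R=\bigoplus_{n\ge0}\Sym(\Ev)^N_{n\tau}
\]
is a finitely generated domain, and that $\bigoplus_{n\ge0}A^N_{\omega+n\tau}$ is a finite $R$--module for every integral weight $\omega$. This is the argument of \cite{SamSnowden}.

Let $d(\tau)=\dim R-1$ be the degree of growth of $m(n\tau)$. Thus $d(\tau)=-1$ if and only if $m(n\tau)=0$ for all $n\ge1$. Moreover $d(\tau)=0$ if and only if $\max_{n\ge1}m(n\tau)=1$, because two linearly independent elements of $R$ of the same degree are algebraically independent.

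Write $g(\omega)=\dim A^\fn_\omega$.

\begin{lemma}\label{lem:translate}
For every triple $\Lambda$ there are a format and a weight $\omega$ such that, for $n\gg0$, the partitions of $\Lambda\oplus n\tau$ contain the rectangles $p_r\times q_r$ and $(\Lambda\oplus n\tau)^\natural=\omega+n\tau$.

Conversely, in the minimal format, every sequence $g(\omega+n\tau)$ is eventually zero or eventually of the form $g_{\Lambda\oplus(n-n_0)\tau}$.
\end{lemma}

\begin{proof}
Consider one partition $\lambda\oplus(n\alpha|n\beta)$, and put $p=\max(\ell(\lambda),\ell(\alpha))$ and $q=\ell(\beta)$. Let $n\gg0$. Row $i$ has length $\lambda_i+n\alpha_i$ for $i\le\ell(\alpha)$, length $\max(\lambda_i,q)$ for $\ell(\alpha)<i\le p$, and length at most $q$ for $i>p$. Column $j\le q$ has length $\max(\lambda'_j,\ell(\alpha))+n\beta_j$. This proves the first claim.

If $g(\omega+n\tau)$ is not eventually zero, then $\omega+n_0\tau=\Lambda^\natural$ for some triple $\Lambda$, with $n_0$ as large as we wish. In the minimal format all entries of $\tau$ are positive. So the partitions of $\Lambda$ contain the rectangles, and $(\Lambda\oplus n\tau)^\natural=\Lambda^\natural+n\tau$.
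\end{proof}

\begin{theorem}\label{thm:growth}
For every triple $\Lambda$, the sequence $g_{\Lambda\oplus n\tau}$ is eventually a quasipolynomial in $n$ of degree at most $d(\tau)$, where degree $-1$ means zero. The degree is exactly $d(\tau)$ for some $\Lambda$.
\end{theorem}

\begin{proof}
Choose $\omega$ as in Lemma \ref{lem:translate}. Divide the character of $A$ by that of $\ext\fg_-$, that is, multiply it by $\sum_j(-1)^j\Sym^j\fg_-$. We apply fact (c) of Section \ref{sec:hw} to each simple summand of $A$. If its three partitions contain the rectangles, it contributes the irreducible character of $G$ with the same highest weight. Otherwise, it contributes only characters whose highest weight has, for some $r$, its last entry on $V^r_0$ smaller than $q_r$. So, for $n\gg0$, the number $g(\omega+n\tau)$ is the multiplicity in the quotient of the irreducible character with highest weight $\omega+n\tau$.

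Now use Weyl's character formula and the identity $1/(1+y)=(1-y)/(1-y^2)$. They express this multiplicity as a fixed linear combination of values, at points $\omega'+n\tau$, of a vector partition function. Its vectors are the weights of $\Ev$ and twice the weights of $\fg_-$, which lie in an open half--space. Such values are eventually quasipolynomial in $n$ \cite{Sturmfels}.

The degree is at most $d(\tau)$ since $g(\omega+n\tau)\le\dim A^N_{\omega+n\tau}$. Finally, in the minimal format, $A$ is a quotient of the $G$--module $\ext\fg_-\otimes A^{\fg_+}$. Hence $m(n\tau)\le\sum_\pi g(n\tau-\pi)$, where $\pi$ runs over the weights of $\ext\fg_-$, with multiplicity. One of these sequences has degree at least $d(\tau)$, and Lemma \ref{lem:translate} applies to it.
\end{proof}

\section{Stable directions}\label{sec:stable}

\subsection{The criterion}

Call $\tau$ \emph{stable} if all the sequences $g_{\Lambda\oplus n\tau}$ are eventually constant, and their limits are not all zero. By Theorem \ref{thm:growth}, the limits are all zero exactly when $m(n\tau)=0$ for all $n\ge1$.

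\begin{example}\label{ex:two}
Consider $\tau=u$, and the direction whose three components are $((1,1)|\emptyset)$. In both cases $m(n\tau)$ is $1$ for even $n$ and $0$ for odd $n$. The first direction is stable. The second is not, since $g_{(n,n),(n,n),(n,n)}=m(n\tau)$. So stability cannot be read from the sequence $m(n\tau)$ alone.
\end{example}

For a diagonal matrix $t\in G$, let $t^\tau$ be the value at $t$ of the weight $\tau$. We view the elements of $\Sym(\Ev)$ as polynomial functions on $\Ev^*$.

\begin{theorem}\label{thm:stable}
A direction $\tau$ is stable if and only if the following two conditions hold in the minimal format.
\begin{enumerate}
\item[(i)] We have $\max_{n\ge1}m(n\tau)=1$.
\item[(ii)] Let $f$ be a non--zero element of $\Sym(\Ev)^N_{k\tau}$ for some $k\ge1$. If a diagonal matrix $t\in G$ fixes a point where $f\neq0$, then $t^\tau=1$ or $t$ has the eigenvalue $-1$ on $\Od$.
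\end{enumerate}
\end{theorem}

Under (i), any two choices of $f$ have proportional powers, so (ii) does not depend on the choice. A diagonal matrix fixes a point where $f\ne0$ exactly when it fixes all the variables of some monomial of $f$. In that case $(t^\tau)^k=1$.

\begin{example}\label{ex:hook}
For $\tau=u$ we can take $f=x_0x_1x_2x_3$ and $k=2$. The product $x_1y_1$ has weight $u$. So a diagonal matrix $t$ that fixes the $x_i$ acts on $y_1$ by $t^u=\pm1$, and (ii) holds. For the second direction of Example \ref{ex:two}, the space $\Od$ is zero.
\end{example}

By Theorem \ref{thm:growth}, condition (i) is necessary, and it implies that not all the sequences are eventually zero. We assume (i) for the rest of the proof, and we fix $f$ and $k$.

\subsection{A formula for the limits}\label{sec:limit}

In this subsection the format is arbitrary. Let $L\subset G$ be the block diagonal subgroup whose blocks are given by the runs of equal entries of $\tau$ in the six factors of $G$. Let $U\subset N$ be the unipotent radical of the corresponding parabolic subgroup. The weight $\tau$ extends to a character $\chi$ of $LU$, and $f$ is an eigenvector of $LU$ with character $\chi^k$. We also view $\tau$ as a linear form on $\fg_0$ that vanishes on the off--diagonal matrix units. Set
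\begin{align*}
\cX&=\{T\in\Ev^*:f(T)\ne0\},\\
\cY&=\{T\in\cX:(zf)(T)=k\tau(z)f(T)\text{ for all }z\in\fg_0\}.
\end{align*}
The local structure theorem \cite{BLV,Knop} states that $\cY$ is $L$--stable and that $U\times\cY\to\cX$ is an isomorphism. Indeed, the map sending $T$ to the form $z\mapsto(zf)(T)/f(T)$ is $LU$--equivariant, with values in $k\tau+(\fl+\fu)^\perp$, and $U$ acts simply transitively on this affine space.

So $\cY$ is smooth and affine, and by (i) its $L$--invariant functions are constant. By Luna's slice theorem \cite{Luna}, such a variety has the form
\[
\cY\simeq L\times_HM,
\]
where $H$ is a reductive subgroup of $L$ and $M$ is an $H$--module with $\CC[M]^H=\CC$. The group $H$ is the stabilizer of the point $T_0=[1,0]$. In particular $\chi^k=1$ on $H$.

Consider an $L$--vector bundle on $\cY$ with fibre $F$ at $T_0$. Its restriction to $M$ is $M\times F$. To see this, lift $F$ equivariantly to a space of sections. The locus where these sections do not span the fibre is closed, $H$--stable and misses $0$, so it is empty. By Frobenius reciprocity, the irreducible $L$--module $W_\omega$ of highest weight $\omega$ occurs in the sections of the bundle with the finite multiplicity
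\begin{equation}\label{frob}
\dim\Hom_H(W_\omega,\CC[M]\otimes F).
\end{equation}

For a semisimple element $h$ acting on a space $F$, let $\nu_h(F)$ be the multiplicity of the eigenvalue $-1$. When no column grows, the module $S$ below is trivial, and (3) is a formula of Paradan \cite{Paradan}.

\begin{proposition}\label{prop:limit}
There is an $H$--module $S$ with the following properties.
\begin{enumerate}
\item As $H$--modules, $\ext\Od\simeq\ext\fg_-\otimes S$.
\item If $h\in H$ is semisimple and $\nu_h(\Od)>\nu_h(\fg_-)$, then $h$ has trace zero on $S$.
\item For every $L$--dominant weight $\omega$ and all $n\gg0$,
\[
g(\omega+n\tau)=\dim\Hom_H(W_\omega\otimes\chi^n,\CC[M]\otimes S).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
An element $z\in\fg_+\oplus\fg_-$ acts on $A[1/f]=\CC[\cX]\otimes\ext\Od$ as a sum $z^-+z^+$ of two odd derivations. Here $z^-$ kills $\Ev$ and maps $\Od$ to $\Ev$, while $z^+$ kills $\Od$ and maps $\Ev$ to $\Od$. For a scalar $\hbar$, define
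\[
c_\hbar(z)=z^-+\frac{zf}{f}+\hbar z^+,
\]
where the middle term acts by left multiplication. The map $z\mapsto c_\hbar(z)$ is $LU$--equivariant. The operators $c_0(z)$ are $\CC[\cX]$--linear, and
\[
c_0(z)c_0(\tilde z)+c_0(\tilde z)c_0(z)=\frac{z^-\tilde z^+f+\tilde z^-z^+f}{f}=\frac{[z,\tilde z]f}{f}.
\]
On $\cY$ this is the constant $k\tau([z,\tilde z])$. This symmetric form pairs each odd matrix unit only with its transpose, with a value $k(\alpha^r_i+\beta^r_j)$. The value is positive since $j\le q_r=\ell(\beta^r)$. So the form is nondegenerate, and $\fg_+$ and $\fg_-$ are complementary isotropic subspaces.

Thus, at each point of $\cY$, the space $\ext\Od$ is a module over the Clifford algebra of this form. Let $z_1,\dots,z_d$ be a basis of $\fg_+$, and put $\Pi_\hbar=c_\hbar(z_1)\cdots c_\hbar(z_d)$. Every module over the Clifford algebra is a sum of copies of $\ext\fg_-$. Hence it is the tensor product of $\ext\fg_-$ with the common kernel of $c_0(\fg_+)$, and this kernel is the image of $\Pi_0$. The kernels form an $L$--vector bundle $\mathcal S$ on $\cY$. Let $S$ be its fibre at $T_0$. This proves (1).

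The quadratic space $\Od\oplus\Od^*$ acts on $\ext\Od$ by multiplication and contraction. At $T_0$, the map $c_0$ is an $H$--equivariant isometric embedding of $\fg_+\oplus\fg_-$ into this space. On the orthogonal complement of the image, $h$ has the eigenvalue $-1$ with multiplicity $2\nu_h(\Od)-2\nu_h(\fg_-)$, and this eigenspace is nondegenerate. Under the hypothesis of (2), it contains a non--isotropic vector. That vector acts invertibly on $\ext\Od$, and it anticommutes with $h$ and with all the $c_0(z)$. So it preserves $S$ and conjugates $h$ to $-h$ there. This proves (2).

Let $\cH_\omega=A[1/f]^N_\omega$. Restriction to $\cY$ identifies $\cH_\omega$ with the space of highest weight vectors of weight $\omega$ for $L$ in $\CC[\cY]\otimes\ext\Od$. By \eqref{frob}, it is finite dimensional. Hence $f^s\cH_\omega=A^N_{\omega+sk\tau}$ for all large integers $s$. For $v$ of degree $j$ in $\Od$, put $\psi_s(v)=s^{j/2}f^sv$. The Leibniz rule gives
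\begin{equation}\label{rescale}
z\circ\psi_s=\sqrt s\;\psi_s\circ c_{1/s}(z).
\end{equation}
Let $K_\hbar$ be the common kernel of $c_\hbar(\fg_+)$ in $\cH_\omega$. We obtain
\[
g(\omega+sk\tau)=\dim K_{1/s}\qquad(s\gg0).
\]

The operators $c_\hbar(z)$ with $z\in\fg_+$ anticommute for $\hbar=0$, and also for $\hbar=1/s$ by \eqref{rescale}. For these values of $\hbar$, the product $\Pi_\hbar$ depends only on $z_1\wedge\dots\wedge z_d$, which spans a one--dimensional $G$--module, of weight $\pi$ say. So $\Pi_\hbar$ maps $\cH_{\omega-\pi}$ into $K_\hbar$. From now on we restrict it to $\cH_{\omega-\pi}$.

Let $e$ be the multiplicity of $W_\omega$ in the sections of $\mathcal S$. Restriction to $\cY$ shows that $\dim K_0\le e$. It also shows that $\rank\Pi_0=e$, because $\mathcal S$ is the image of the bundle map $\Pi_0$, the variety $\cY$ is affine and $L$ is reductive. By semicontinuity of the rank, for $s\gg0$,
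\[
e=\rank\Pi_0\le\rank\Pi_{1/s}\le\dim K_{1/s}\le\dim K_0\le e.
\]
Together with \eqref{frob}, this proves (3) when $k$ divides $n$. For the other residues, replace $\omega$ with $\omega+j\tau$, where $0<j<k$.
\end{proof}

\subsection{Counting eigenvalues}

Condition (ii) provides a single eigenvalue $-1$ on $\Od$. We show that it implies the stronger inequality needed in Proposition \ref{prop:limit}(2).

\begin{lemma}\label{lem:count}
Assume \textup{(ii)}. In any format, let $t$ be a diagonal matrix with $t^\tau\ne1$ that fixes a point $T\in\cX$. Then $\nu_t(\Od)>\nu_t(\fg_-)$.
\end{lemma}

\begin{proof}
Suppose first that the format is minimal. View $T$ as an even trilinear form on $V^1\times V^2\times V^3$. No non--zero homogeneous vector $v\in V^1$ satisfies $T(v,\cdot,\cdot)=0$. Indeed, all entries of $\tau$ are positive, so the same holds for every weight of the $G$--module generated by $f$. In a basis containing $v$, every monomial of $f$ therefore involves $v$, and we would have $f(T)=0$. The same applies to $V^2$ and $V^3$.

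Let $t'$ be obtained from $t$ by changing its sign on the three spaces $V^r_1$. It acts as $t$ on $\Ev$, and as $-t$ on $\Od$ and on $\fg_-$. Call the non--zero eigenspaces of $t'$ in the $V^r$ \emph{pieces}. A piece $J$ of dimension $(p_J|q_J)$ is \emph{mixed} if $p_Jq_J>0$. A \emph{block} $B$ consists of three pieces, one in each $V^r$, whose eigenvalues have product $1$. Let $o_B$ be the dimension of the odd part of their tensor product. Then
\[
\nu_t(\Od)=\sum_Bo_B,\qquad\nu_t(\fg_-)=\sum_Jp_Jq_J.
\]

For $J\in B$, let $(p_{J,B}|q_{J,B})$ be the dimension of the tensor product of the other two pieces of $B$, so that $o_B=p_Jq_{J,B}+q_Jp_{J,B}$. The form $T$ is fixed by $t'$, so it is supported on the blocks. By the first paragraph,
\begin{equation}\label{concise}
p_J\le\sum_{B\ni J}p_{J,B},\qquad q_J\le\sum_{B\ni J}q_{J,B}.
\end{equation}
Set $c_{J,B}=p_J\min(q_J,q_{J,B})+q_J\min(p_J,p_{J,B})$. This number is at most $o_B$ and at most $2p_Jq_J$. We claim that
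\begin{equation}\label{twoineq}
2p_Jq_J\le\sum_{B\ni J}c_{J,B},\qquad\sum_{J\in B}c_{J,B}\le2o_B.
\end{equation}
The first inequality follows from \eqref{concise}. The second is clear if some piece of $B$ is not mixed. Suppose that all three are mixed, and let $a\ge b\ge c\ge1$ be their numbers $p_Jq_J$. The number $o_B$ is a sum of four terms whose product is $(abc)^2$. So $o_B\ge4\sqrt{abc}\ge2b+2c$, and the last two pieces contribute at most $o_B$ together. They contribute less unless $a=b=c=1$, and in that case the first piece contributes $2<o_B$. So the second inequality holds, and it is strict when all three pieces are mixed.

Summing \eqref{twoineq} gives $\nu_t(\fg_-)\le\nu_t(\Od)$. Suppose that equality holds, so that all the inequalities \eqref{twoineq} are equalities. Let $B$ be a block with $o_B>0$. It has exactly two mixed pieces $J$ and $J'$, and $c_{J,B}=c_{J',B}=o_B$. This means that $p_J\ge p_{J,B}$ and $q_J\ge q_{J,B}$, and likewise for $J'$. If $J''$ is the third piece, we get
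\[
\dim J\ge\dim J'\dim J'',\qquad\dim J'\ge\dim J\dim J''.
\]
Thus $J''$ is a line, $p_J=p_{J,B}$ and $q_J=q_{J,B}$. Hence $c_{J,B}=2p_Jq_J$. A mixed piece has a positive contribution in every block that contains it, so $J$ lies in no other block. The same is true of $J'$.

For $z\in\CC^*$, define a diagonal matrix $\gamma(z)$ as follows. For each block with $o_B>0$, it acts by $z$ on the odd part of $J$, and by $z^{-1}$ on the part of $J'$ whose parity is opposite to that of $J''$. It acts trivially on all the other basis vectors. Then $\gamma(z)$ fixes the even part of every block, and has only the eigenvalues $z^{\pm1}$ on the odd parts. So it fixes $T$, and $\gamma(z)^\tau=1$ because $\CC^*$ is connected. For generic $z$, the matrix $t\gamma(z)$ does not have the eigenvalue $-1$ on $\Od$. This contradicts (ii).

Now let the format be arbitrary. Since $f$ involves only variables of the minimal format, the above applies to the restrictions of $t$ and $T$ to that format. Consider an additional even basis vector of $V^r$. It contributes to $\nu_t(\fg_-)$ only if its eigenvalue is that of a piece $J$ of the minimal $V^r$, and then it contributes $q_J$. In that case it contributes at least $\sum_{B\ni J}q_{J,B}$ to $\nu_t(\Od)$, counting only the variables whose other two indices belong to the minimal format. By \eqref{concise}, the strict inequality persists.
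\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

Assume (ii), and take any format. A semisimple element $h\in H$ is conjugate in $L$ to a diagonal matrix that fixes a point of $\cX$. By Lemma \ref{lem:count} and Proposition \ref{prop:limit}(2), either $\chi(h)=1$ or $h$ has trace zero on $S$. Hence $S\otimes\chi\simeq S$, and the formula of Proposition \ref{prop:limit}(3) does not depend on $n$. By Lemma \ref{lem:translate}, $\tau$ is stable.

Conversely, let $\tau$ be stable, and take the minimal format. We identify virtual modules with their characters. Consider the virtual character
\[
\phi=(1-\chi)\cdot\ext\Od
\]
of $L$. Its value at a diagonal matrix $t$ is $(1-t^\tau)\det(1+t\,|\,\Od)$. The projections $\cX\to\cY\to L/H$ are $L$--equivariant, so a diagonal matrix that fixes a point of $\cX$ is conjugate in $L$ to an element of $H$. It is therefore enough to show that $\phi$ vanishes on $H$, or equivalently on a maximal compact subgroup $H_c$ of $H$.

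Put $\langle F\rangle=\dim(F\otimes\CC[M])^H$, extended linearly to virtual $H$--modules. By Proposition \ref{prop:limit}(3) and Lemma \ref{lem:translate}, each periodic sequence $\langle W_\omega^*\chi^{-n}S\rangle$ is constant. So $\langle F(1-\chi)S\rangle=0$ for every virtual character $F$ of $L$. Replacing $F$ with $F\cdot\ext\fg_-$ and using Proposition \ref{prop:limit}(1), we get
\begin{equation}\label{orth}
\langle F\phi\rangle=0\quad\text{for every virtual character $F$ of $L$}.
\end{equation}
On the other hand, let $\kappa(h)=\det(1-h\,|\,M^*)$. By exactness of the Koszul complex, $\langle F\kappa\rangle=\int_{H_c}F$ for every virtual character $F$ of $H$.

The decomposition $\cX\simeq U\times\cY$ gives $\Ev\simeq\fu^*\oplus(\fl/\fh)^*\oplus M^*$ as $H$--modules. So, for $h\in H$,
\begin{equation}\label{dets}
\det(1-zh\,|\,M^*)\,\det(1-zh\,|\,(\fl/\fh)^*)=\frac{\det(1-zh\,|\,\Ev)}{\det(1-zh\,|\,\fu^*)}.
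\end{equation}
The left--hand side is a polynomial in $z$. The right--hand side shows that its coefficients are restrictions of virtual characters of $L$. The same is then true of its coefficients $D_j$ in the basis of the powers $(1-z)^j$. Let $d_j$ be the corresponding coefficients of $\det(1-zh\,|\,(\fl/\fh)^*)$. This last determinant is positive for $h\in H_c$ and $0<z<1$, since $\fl/\fh$ is the complexification of a real orthogonal representation of $H_c$.

Suppose that the open set $\Omega=\{h\in H_c:\phi(h)\ne0\}$ is not empty. Let $j$ be the least index such that $d_j$ is not identically zero on $\Omega$. Letting $z$ tend to $1$ from below shows that $d_j\ge0$ on $\Omega$. By \eqref{dets}, $D_j=\kappa d_j$ on $\Omega$, and so $\phi D_j=\phi\kappa d_j$ on all of $H_c$. Now \eqref{orth} gives
\[
0=\langle\overline\phi D_j\phi\rangle=\int_{H_c}|\phi|^2d_j>0,
\]
a contradiction. \qed

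\subsection{Two consequences}

Stembridge's condition remains sufficient when columns grow. It can fail to be necessary only if all three partitions grow in both rows and columns.

\begin{corollary}\label{cor:stembridge}
If $m(n\tau)=1$ for all $n\ge1$, then $\tau$ is stable. The converse holds whenever one of the six partitions of $\tau$ is empty.
\end{corollary}

\begin{proof}
For the first claim take $k=1$. Then $t^\tau=1$ for every $t$ in (ii).

For the converse, we may assume that $V^3$ is purely of one parity in the minimal format. Let $\gamma(z)$ act by $z$ on $V^1_1$, by $z^{-1}$ on the part of $V^2$ of parity opposite to that of $V^3$, and trivially elsewhere. It fixes $\Ev$ and has only the eigenvalues $z^{\pm1}$ on $\Od$. Applying (ii) to $t\gamma(z)$ for generic $z$, we see that $t^\tau=1$ for every $t$ in (ii). So $\chi$ is trivial on $H$. Pulling back from $L/H$, we get a non--zero $LU$--eigenfunction $f_1$ of weight $\tau$ on $\cX$. The invariant $f_1^k/f$ is constant, so $f_1$ is a polynomial. Its powers show that $m(n\tau)=1$ for all $n$.
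\end{proof}

When the $\beta^r$ are empty, this is the theorem of Stembridge and Sam--Snowden. The next corollary shows that in hook stability, only two of the three partitions need to grow along a hook.

\begin{corollary}
Suppose that each of $\alpha^1,\beta^1,\alpha^2,\beta^2$ has at most one part. Then, for arbitrary $\alpha^3$ and $\beta^3$, all the sequences $g_{\Lambda\oplus n\tau}$ are eventually constant.
\end{corollary}

\begin{proof}
In the minimal format, the even and odd parts of $V^1\otimes V^2$ have dimension at most $2$. By Cauchy's formula, $\Sym(\Ev)^N$ is a polynomial ring on some of the following six elements. Four are the variables $x_0,\dots,x_3$, formed with the first even and first odd basis vectors. The other two are $2\times2$ minors $\Delta_0$ and $\Delta_1$. Their weights have first two components $(1|1)$, and third components $((1,1)|\emptyset)$ and $(\emptyset|(1,1))$. The six weights are linearly independent, so $m(n\tau)\le1$ for all $n$.

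If $m(n\tau)=0$ for all $n\ge1$, apply Theorem \ref{thm:growth}. Otherwise $\tau$ is the weight of $\Delta=\Delta_0^{\alpha^3_2}\Delta_1^{\beta^3_2}$ plus $\sum n_iu_i$, where the $2n_i$ are nonnegative integers of the same parity. If they are even, then $m(\tau)=1$ and Corollary \ref{cor:stembridge} applies. If they are odd, take $f=\Delta^2\prod_i x_i^{2n_i}$. A diagonal matrix $t$ that fixes a point where $f\ne0$ fixes $\Delta$ and all the $x_i$. Hence $t^\tau=t^u$, and (ii) holds as in Example \ref{ex:hook}.
\end{proof}

\section{Final remarks}\label{sec:final}

Theorems \ref{thm:growth} and \ref{thm:stable} cover all directions, but we have proved monotonicity and found the exact stable range only for hook directions. For a general stable direction, the proof of Proposition \ref{prop:limit} gives no explicit bound for the onset of stability.

We also do not know whether $g_\Lambda\le g_{\Lambda\oplus\tau}$ holds for every stable direction $\tau$ and every triple $\Lambda$ whose partitions contain the rectangles $\ell(\alpha^r)\times\ell(\beta^r)$. Some hypothesis on $\Lambda$ is needed: for three empty partitions, $g_\Lambda=1$, while $g_{\Lambda\oplus u}=g_{(1,1),(1,1),(1,1)}=0$.

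\end{document}
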